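\documentclass{amsproc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[An elementary proof of the Ilmanen--Knopf bound]{An elementary proof of
the Ilmanen--Knopf lower bound for solutions to the Ricci flow with nonzero
$H^{1}(M^{n};\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M^{n}$ be a closed manifold carrying a smooth solution of the Ricci flow
\begin{equation}
\frac{\partial}{\partial t}g=-2\Rc(g),\qquad 0\leq t<T\leq\infty.
\label{flow}
\end{equation}
A curve in $M^{n}$ loses length at a rate given by the Ricci curvature in its
tangent direction. The same curvature measures how much length the curve
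loses, on average, if the metric is frozen and the curve is pushed a short
distance along a parallel vector field. So one expects that any shortening
produced by the flow could have been achieved in the initial metric, by moving
the curve.

This note turns that remark into a proof of the main theorem of Ilmanen and
Knopf \cite{IK}. All curves are piecewise smooth. For
$\alpha\in H_{1}(M^{n};\mathbb{Z})$, write $L_{\alpha}(g)$ for the infimal
$g$-length of a representative of $\alpha$. For a $1$-form $\phi$, write
$\Vert\phi\Vert_{g}:=\max_{M}|\phi|_{g}$.

\begin{theorem}[Ilmanen--Knopf]
\label{Main}Along any solution of (\ref{flow}) on a closed manifold, every
closed $1$-form $\phi$ and every loop $a$ satisfy
\begin{equation}
\int_{a}\phi\leq\Vert\phi\Vert_{g(0)}\cdot\length_{g(t)}(a),\qquad 0\leq t<T.
\label{period}
\end{equation}
Hence for each $\alpha\in H_{1}(M^{n};\mathbb{Z})$ of infinite order there is a
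constant $c=c(\alpha,g(0))>0$ with $L_{\alpha}(g(t))\geq c$ throughout $[0,T)$.
\end{theorem}

Their diameter bound follows, in an explicit form.

\begin{corollary}
\label{Diameter}If $M^{n}$ is connected and $H^{1}(M^{n};\mathbb{R})\neq0$, let
$\phi$ be a closed, non-exact $1$-form with integer periods. Then
$\diam(M^{n},g(t))\geq1/(2\Vert\phi\Vert_{g(0)})$ for $0\leq t<T$.
\end{corollary}

Ilmanen and Knopf used Theorem \ref{Main} to confirm Hamilton's conjecture
\cite[\S 26]{H} that the shrinking $S^{1}\times S^{n-1}$ is never a final time
limit flow. They proved the theorem twice. Their cohomology proof evolves
$\phi$ by the Hodge heat equation; Ma and Yang \cite{MY} follow it on
noncompact manifolds. It is brief, but it rests on the existence theory for
linear parabolic equations with time-dependent coefficients, the
Bochner--Weitzenb\"{o}ck formula, and the maximum principle. All three are
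still needed if one reduces it to the gradient estimate for the scalar heat
equation (compare \cite{MT}). Their homology proof needs a shortest closed
geodesic, its stability inequality, a frame corrected for holonomy, and a
differential inequality for a nonsmooth minimum. (Chow and Wan
\cite[Proposition 3.2]{CW} have recently obtained a sharp three-dimensional
version of that inequality.) One could instead apply the Hamilton--Perelman
distance distortion estimate \cite[\S 27]{KL} on the universal cover, but this
too is proved by differentiating a minimum and using stability.

The proof given here solves no auxiliary partial differential equation and
uses no minimizing curve. Its only computation is the second order Taylor
expansion of a Jacobi field. We push an arbitrary loop along each vector of a
parallel frame, keep the shortest of the $n$ resulting curves, and repeat.

The ingredients have precedents. Pairing with a closed form, and absorbing an
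additive error by passing to multiple covers of a loop, both come from
\cite{IK}. The expansion is classical, and it underlies the coarse Ricci
curvature of von Renesse--Sturm \cite{RS} and Ollivier
\cite[Proposition 6 and Example 7]{O}. Our step size is the usual one for
approximating the heat flow by spherical means or geodesic random walks; see
\cite{LM,K} for evolving metrics. The closest construction is the horizontal
diffusion of Arnaudon, Coulibaly, and Thalmaier \cite{ACT}, which moves a whole
curve by Brownian motions coupled through parallel transport. Lemma \ref{Step}
may be viewed as one deterministic step of that process. What appears to be
new is that finitely many such steps, applied to a multiple cover, suffice for
Theorem \ref{Main}: only a numerical inequality passes to the limit, so no
diffusion or heat flow has to be constructed.

Section \ref{Proof} contains the complete proof. Section \ref{Conclusion}
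records what else the argument yields.

\section{The parallel transport proof\label{Proof}}

We begin by comparing two Taylor expansions. Fix $\tau\in(0,T)$, let
$0\leq t<t+h\leq\tau$, and put
\[
r:=\sqrt{2nh}.
\]
Unless otherwise marked, geometric quantities refer to $g(t)$. For
$v,w\in T_{x}M$, let $J_{v,w}$ be the Jacobi field along
$\rho\mapsto\exp_{x}(\rho v)$ with $J_{v,w}(0)=w$ and $J_{v,w}^{\prime}(0)=0$.
The Jacobi equation gives $J_{v,w}^{\prime\prime}(0)=-R(w,v)v$. From this and
(\ref{flow}) we get, for unit vectors $v$ and $w$,
\begin{align*}
|J_{v,w}(r)|^{2} & =1-r^{2}\langle R(w,v)v,w\rangle+O(r^{3}),\\
|w|_{g(t+h)}^{2} & =1-2h\Rc(w,w)+O(h^{2}).
\end{align*}
The remainders are uniform, because the left sides are smooth functions of
$(t,v,w,r)$ and of $(t,w,h)$, which range over compact sets. For the same
reason, $|w|_{g(t+h)}$ has a uniform positive lower bound.

Average the first line as $v$ runs through an orthonormal basis
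$e_{1},\dots,e_{n}$. Since $r^{2}/n=2h$, the result agrees with the second line
up to $O(r^{3})$. A mean is at most the corresponding root mean square, so
\begin{equation}
\frac{1}{n}\sum_{i=1}^{n}|J_{e_{i},w}(r)|\leq(1+Cr^{3})\,|w|_{g(t+h)},
\label{key}
\end{equation}
where $C\geq0$ depends only on the solution on $[0,\tau]$. As $J_{v,w}$ is
linear in $w$, inequality (\ref{key}) holds for every $w\in T_{x}M$.

This lets us trade a step in time for a homotopy.

\begin{lemma}
\label{Step}With $t$, $h$, $r$, and $C$ as above, every loop $\gamma$ is
homotopic to a loop $\gamma^{\ast}$ such that
\[
\length_{g(t)}(\gamma^{\ast})\leq(1+Cr^{3})\length_{g(t+h)}(\gamma)+2r.
\]
\end{lemma}

\begin{proof}
Take a parallel orthonormal frame $e_{1}(s),\dots,e_{n}(s)$ along
$\gamma:[0,1]\rightarrow M^{n}$. It need not close up. Define $n$ paths by
\[
\gamma_{i}(s):=\exp_{\gamma(s)}(re_{i}(s)),\qquad 0\leq s\leq1.
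\]
The variation field of the family of geodesics
$\rho\mapsto\exp_{\gamma(s)}(\rho e_{i}(s))$ is a Jacobi field with initial
value $\dot{\gamma}$ and initial derivative $\nabla_{\dot{\gamma}}e_{i}=0$.
Thus $\dot{\gamma}_{i}=J_{e_{i},\dot{\gamma}}(r)$. Integrating (\ref{key}) in
$s$, we see that the shortest of the $n$ paths satisfies
\[
\length_{g(t)}(\gamma_{i})\leq(1+Cr^{3})\length_{g(t+h)}(\gamma).
\]
Let $\gamma^{\ast}$ run out from $\gamma(0)$ to $\gamma_{i}(0)$ along the
geodesic with initial vector $e_{i}(0)$, follow $\gamma_{i}$, and return to
$\gamma(1)=\gamma(0)$ backwards along the geodesic with initial vector
$e_{i}(1)$. Each of the two added segments has length $r$. Shrinking $r$ to $0$
in this construction, with $i$ fixed, deforms $\gamma^{\ast}$ to $\gamma$.
\end{proof}

To finish, we go around the loop $k$ times and return to time $0$ in $k$ steps.

\begin{proof}
[Proof of Theorem \ref{Main}]Inequality (\ref{period}) is clear at time $0$; we
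prove it at an arbitrary time $\tau\in(0,T)$. Given $k\geq1$, set $h=\tau/k$,
so that $r=\sqrt{2n\tau/k}$. Start with the $k$-fold cover of $a$, and apply
Lemma \ref{Step} successively at $t=\tau-h,\ \tau-2h,\ \dots,\ 0$. The outcome
is a loop $b$, homotopic to that cover, with
\begin{equation}
\frac{1}{k}\length_{g(0)}(b)\leq(1+Cr^{3})^{k}\bigl(\length_{g(\tau)}(a)+2r\bigr).
\label{iterate}
\end{equation}
Because $\phi$ is closed,
\[
\int_{a}\phi=\frac{1}{k}\int_{b}\phi\leq\Vert\phi\Vert_{g(0)}\,(1+Cr^{3})^{k}
\bigl(\length_{g(\tau)}(a)+2r\bigr).
\]
As $k\rightarrow\infty$, we have $r\rightarrow0$ and
$kr^{3}=2n\tau r\rightarrow0$, hence $(1+Cr^{3})^{k}\rightarrow1$. So $C$
disappears in the limit, and (\ref{period}) follows.

If $\alpha$ has infinite order, its image in
$H_{1}(M^{n};\mathbb{R})=H_{1}(M^{n};\mathbb{Z})\otimes\mathbb{R}$ is nonzero.
By de Rham's theorem there is then a closed $1$-form $\phi$ with
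$\int_{\alpha}\phi=1$. Apply (\ref{period}) to any representative of $\alpha$,
summing over its loops if it has several. This gives
\[
L_{\alpha}(g(t))\geq c:=\frac{1}{\Vert\phi\Vert_{g(0)}}>0,\qquad 0\leq t<T.
\qedhere
\]
\end{proof}

\begin{proof}
[Proof of Corollary \ref{Diameter}]Work in the metric $g(t)$. Cut a loop with
nonzero period into arcs of length at most $\varepsilon$, and join each
division point to a fixed point by a path of length at most
$\diam+\varepsilon$. The periods of the resulting triangles add up to that of
the loop. So one triangle, suitably oriented, has period at least $1$, and
(\ref{period}) gives $1\leq\Vert\phi\Vert_{g(0)}(2\diam+3\varepsilon)$. Let
$\varepsilon\rightarrow0$.
\end{proof}

\section{Concluding remarks\label{Conclusion}}

The argument recovers the lower bounds of both proofs in \cite{IK}. Taking the
infimum in (\ref{period}) over the forms $\phi$ in a nonzero cohomology class
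$\Phi$ gives
\[
L_{\alpha}(g(t))\geq\frac{\langle\Phi,\alpha\rangle}
{\inf_{\phi\in\Phi}\Vert\phi\Vert_{g(0)}},
\]
which is the bound of the cohomology proof. Next, let $\ell_{g}(\Gamma)$ be the
infimal length in a free homotopy class $\Gamma$, and let
$m_{g}(\Gamma):=\liminf_{k\rightarrow\infty}\ell_{g}(k\Gamma)/k$. Then
(\ref{iterate}) shows that $m_{g(0)}(\Gamma)\leq\ell_{g(\tau)}(\Gamma)$.
Applied to $j\Gamma$, this gives
$j\,m_{g(0)}(\Gamma)\leq m_{g(0)}(j\Gamma)\leq\ell_{g(\tau)}(j\Gamma)$, and so
$m_{g(0)}(\Gamma)\leq m_{g(\tau)}(\Gamma)$. Any time may serve as the initial
one, so $m_{g(t)}(\Gamma)$ is nondecreasing. This is the monotonicity behind
the homology proof.

Equation (\ref{flow}) entered only through a lower bound for
$|w|_{g(t+h)}^{2}$. Everything above therefore holds for smooth families of
metrics with $\frac{\partial}{\partial t}g\geq-2\Rc(g)$. Compactness, on the
other hand, was used to make the constant in (\ref{key}) uniform, which
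suggests a question about the method.

\medskip

\noindent\textbf{Problem. }Can the iteration be localized, so as to give an
equally elementary proof of (\ref{period}) for bounded closed forms on complete
noncompact solutions, with no assumption on the curvature?

\end{document}
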